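# Sectorial analyticity and Gaussian decay for nonlinear harmonic oscillators by the implicit function theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cappiello and Nicola proved that Sobolev solutions of semilinear, globally elliptic, analytic pseudodifferential equations extend holomorphically to a sector of $\mathbb C^d$ and have Gaussian decay there. We give a short proof, under weaker assumptions on the nonlinearity. Both conclusions follow from the implicit function theorem, applied to the equation for $e^{t^2|x|^2}u(Ax+b)$.

## 1. Introduction

Write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\Lambda=\Lambda(x,\xi)=(1+|x|^2+|\xi|^2)^{1/2}$. Let $m>0$, and let
$$Pu=p(x,D)u=(2\pi)^{-d}\int e^{ix\cdot\xi}p(x,\xi)\hat u(\xi)\,d\xi ,$$
where $|p|\ge c\Lambda^m$ outside a compact set, for some $c>0$, and
$$|\partial_\xi^\alpha\partial_x^\beta p|\le C^{|\alpha|+|\beta|+1}\alpha!\,\beta!\,\Lambda^{m-|\alpha|}\langle x\rangle^{-|\beta|}.\tag{1}$$
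The model is $P=-\Delta+|x|^2$. Let $F[u]$ be a finite sum of terms
$$a(x)\prod_{k=1}^l\partial^{\rho_k}u,\qquad l\ge2,$$
in which any factor may be replaced by its complex conjugate. For each term put $M=\max_k|\rho_k|$, and assume
$$M<m,\qquad |\partial^\beta a(x)|\le C^{|\beta|+1}\beta!\,\langle x\rangle^{m-M-|\beta|}.\tag{2}$$
Finally, let $\mathcal G$ be the vector space of smooth functions $\phi$ on $\mathbb R^d$ such that, for some $C,c>0$ and all $\alpha$,
$$|\partial^\alpha\phi(x)|\le C^{|\alpha|+1}\alpha!\,\langle x\rangle^{-|\alpha|}e^{-c|x|^2}.\tag{3}$$

**Theorem.** *Let $s>d/2$, with $s>d/2+M$ for every term of $F$. Suppose that $f\in\mathcal G$ and that $u\in H^s(\mathbb R^d)$ solves*
$$Pu=F[u]+f.$$
*Then $u\in\mathcal G$. In particular, there are $\varepsilon,c>0$ such that $u$ extends holomorphically to the sector $\{x+iy:|y|<\varepsilon(1+|x|)\}$ and satisfies there*
$$|\partial^\alpha u(x+iy)|\le C_\alpha e^{-c|x|^2}\qquad\text{for every }\alpha .$$

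### Previous results

For operators with polynomial coefficients, Cappiello, Gramchev and Rodino [4, 5] proved super-exponential decay and holomorphic extension to a strip. Cappiello and Nicola [6] obtained extension to a sector, with exponential decay, for equations modelled on $-\Delta u+u=F[u]$.

The best result I know in the present setting is theirs [7, Theorem 1.1, and Theorem 4.1 for $f\ne0$]. It is the theorem above with the exponent $m-M$ in (2) replaced by an integer $h\geq 0$ satisfying $h+M\le\max\{m-1,0\}$. That condition implies (2). They also show that the sectorial shape of the domain is sharp.

The only proof I know is the one in [7]. It first shows that $u\in\mathcal S$, and then bounds factorially weighted sums of the norms of $x^\beta\partial^\alpha u$ by induction. Its core is an iterated expansion of $[P,x^\beta\partial^\alpha]$, estimated in several regimes using cutoffs at the scale $|\beta|^{1/2}$. The nonlinearity requires separate arguments for $m\ge1$ and $m<1$.

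### What is new

The main contribution is the proof. It needs no commutator expansions, induction on derivatives, preliminary bootstrap, or case distinctions. It uses no result of [4–7].

It also gives the larger range (2). For example, $|x|^2u^2$ and $x_ju\,\partial_ku$ are allowed when $P=-\Delta+|x|^2$.

Here is the idea. For $\lambda=(t,A,b)\in\mathbb R\times\mathbb R^{d\times d}\times\mathbb R^d$ near $\lambda_0=(0,I,0)$, set
$$T_\lambda w(x)=e^{t^2|x|^2}w(Ax+b).$$
Although $T_\lambda$ is unbounded on $H^s$ for $t\neq0$, conjugating the equation by $T_\lambda$ perturbs it only slightly, and analytically in $(A,b)$. We solve the perturbed equation in $H^s$ and identify the solution with $T_\lambda u$ by local uniqueness. The weight then gives the decay, and analyticity in $(A,b)$ gives the sector.

The ingredients have classical origins. Obtaining analyticity from parameters and the implicit function theorem is the trick of Masuda [10] and Angenent [2]. Deforming an operator by dilations or exponential weights goes back to Aguilar–Combes [1] and Combes–Thomas [8]; see [3] for a use with nonlocal operators. Making a Fredholm operator invertible by adding finitely many unknowns and equations is the usual Grushin problem [12].

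## 2. Standard tools

All Banach spaces are regarded as **real**, so that complex conjugation is linear. "Analytic" means real-analytic. For maps into a Fréchet space, the power series must converge absolutely in every seminorm, on a common neighbourhood.

**Implicit function theorem** [9, §15]. Let $\Psi(\mu,z)$ be a map between Banach spaces which is continuous, together with $D_z\Psi$, near a zero $(\mu_0,z_0)$. Suppose that $D_z\Psi(\mu_0,z_0)$ is invertible. Then $z_0$ has a neighbourhood in which $\Psi(\mu,\cdot)$ has exactly one zero $z(\mu)$ for each $\mu$ near $\mu_0$. The map $z(\mu)$ is continuous. It is analytic near $\mu_0$ if $\Psi$ is analytic.

**Smooth pseudodifferential calculus.** Let $\omega$ be a product of real powers of $\langle x\rangle$, $\langle\xi\rangle$ and $\Lambda$. Let $S(\omega)$ be the space of symbols with finite seminorms
$$\|q\|_N=\max_{|\alpha|+|\beta|\le N}\ \sup_{x,\xi}\ \omega^{-1}\langle\xi\rangle^{|\alpha|}\langle x\rangle^{|\beta|}\,|\partial_\xi^\alpha\partial_x^\beta q| .$$
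We use three textbook facts [11, §1.2, Theorems 3.1.5 and 1.3.6]. None involves analyticity or exponential weights.

* **(C1)** The operators $q(x,D)$ are continuous on $\mathcal S$ and on $\mathcal S'$. Their composition induces a continuous bilinear map $S(\omega_1)\times S(\omega_2)\to S(\omega_1\omega_2)$.
* **(C2)** For real $r$, the map $q\mapsto q(x,D)$ is continuous from $S(\langle\xi\rangle^{-r})$ to $\mathcal L(H^{s-r},H^s)$.
* **(C3)** The elliptic operator $P$ has a parametrix $E$ with symbol in $S(\Lambda^{-m})$. The remainders $I-EP$ and $R=I-PE$ have Schwartz symbols, so they map $\mathcal S'$ continuously to $\mathcal S$.

We will view $P$ as an operator from $X$ to $Y$, where
$$X=H^s,\qquad Y=\{w\in\mathcal S':Ew\in X\},\qquad \|w\|_Y=\|Ew\|_X+\|Rw\|_X .$$
The identity $w=PEw+Rw$ shows that $Y$ embeds continuously in $\mathcal S'$ and is complete. By (C1) and (C2),
$$q\mapsto q(x,D)\quad\text{is continuous from }S(\Lambda^m\langle\xi\rangle^{-r})\text{ to }\mathcal L(H^{s-r},Y).\tag{4}$$
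In particular, $P\in\mathcal L(X,Y)$ and $H^{s-m}\subset Y$ continuously. Since $Y=PX+\mathcal S$, the space $\mathcal S$ is dense in $Y$.

Bounded subsets of $\mathcal S$ are relatively compact, so the remainders in (C3) are compact on $X$ and on $Y$. Hence **$P:X\to Y$ is Fredholm**.

## 3. The conjugated equation

From now on $\lambda$ lies in a sufficiently small neighbourhood of $\lambda_0$. The inverse $U_\lambda$ of $T_\lambda$ is given by
$$(U_\lambda v)(Ax+b)=e^{-t^2|x|^2}v(x).$$
It is continuous on $\mathcal S'$. On each $H^r$ the operators $U_\lambda$ are uniformly bounded, and $\lambda\mapsto U_\lambda v$ is continuous for $v\in C_c^\infty$. The same is true of multiplication by $g(tx)$, for any $g\in\mathcal S$. By density,
$$(\lambda,v)\mapsto U_\lambda v\quad\text{and}\quad(t,v)\mapsto g(tx)v\quad\text{are jointly continuous in }H^r.\tag{5}$$

Next, sum the Taylor series of $p$, of a coefficient $a$, or of $\phi\in\mathcal G$ at each real point. By (1)–(3), there is $\delta>0$ such that we obtain holomorphic extensions satisfying
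$$|p(x+y,\xi+\eta)|\le C\Lambda(x,\xi)^m,\qquad |a(x+y)|\le C\langle x\rangle^{m-M},\qquad|\phi(x+y)|\le Ce^{-c|x|^2}\tag{6}$$
for real $x,\xi$ and complex $y,\eta$ with
$$|y|<\delta\langle x\rangle,\qquad|\eta|<\delta\Lambda(x,\xi).$$
The local extensions agree, because each nonempty overlap is convex and contains an open set of real points.

**Lemma 1.** *Let $\phi\in\mathcal G$. The following depend analytically on $\lambda$ near $\lambda_0$, in the spaces indicated:*
$$q_\lambda(x,\xi):=p\big(Ax+b,\,A^{-\top}(\xi+2it^2x)\big)\in S(\Lambda^m),$$
$$a(Ax+b)\in S(\langle x\rangle^{m-M}),\qquad e^{\pm t^2|x|^2}\phi(Ax+b)\in\mathcal S .$$

*Proof.* Let $\lambda$ range over a small complex polydisc about $\lambda_0$, of radius $\kappa$ independent of $(x,\xi)$. Replace $(x,\xi)$ by $(x+y,\xi+\eta)$, where $|y|<\frac\delta2\langle x\rangle$ and $|\eta|<\frac\delta2\Lambda$, reading $|x|^2$ as $\sum x_j^2$.

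The arguments of $p$, $a$ and $\phi$ differ from $x+y$ and $\xi+\eta$ by $O(\kappa\langle x\rangle)$ and $O(\kappa\Lambda)$ respectively. They therefore stay in the range of (6). For small $\kappa$, the three expressions are thus holomorphic in $(\lambda,y,\eta)$ and bounded by $C\Lambda^m$, $C\langle x\rangle^{m-M}$ and $Ce^{-c|x|^2/2}$.

Apply Cauchy's inequalities in $(\lambda,y,\eta)$, and recall that $\Lambda\ge\langle\xi\rangle$. In each case, the $N$-th seminorm of the Taylor coefficient of $(\lambda-\lambda_0)^\nu$ is at most $C_N\kappa^{-|\nu|}$. ∎

Call a family of maps $\Phi_\lambda$ between Banach spaces *admissible* if:

* $\Phi_\lambda(z)$ and its derivative $D\Phi_\lambda(z)$ are jointly norm-continuous in $(\lambda,z)$;
* for each fixed $t$, $\Phi_\lambda(z)$ is analytic in $(A,b,z)$.

Analyticity in $t$ is not required.

**Lemma 2.** *There is an admissible family $P_\lambda\in\mathcal L(X,Y)$ with $PU_\lambda v=U_\lambda P_\lambda v$ for all $v\in X$.*

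*Proof.* Let $v\in\mathcal S$ and $q(x,\xi)=p(Ax+b,A^{-\top}\xi)$. An affine change of variables gives
$$T_\lambda PU_\lambda v=e^{t^2|x|^2}q(x,D)\big(e^{-t^2|x|^2}v\big).$$
Insert $e^{-t^2|x|^2}=\pi^{-d/2}\int e^{2itx\cdot\eta-|\eta|^2}d\eta$, and use
$$q(x,D)\big(e^{2itx\cdot\eta}v\big)=e^{2itx\cdot\eta}q(x,D+2t\eta)v .$$
For fixed $x$ all integrals converge absolutely. We find $T_\lambda PU_\lambda v=p_\lambda(x,D)v$, where
$$\begin{aligned}p_\lambda(x,\xi)&=\pi^{-d/2}\int q(x,\xi+2t\eta)\,e^{-(\eta-itx)\cdot(\eta-itx)}\,d\eta\\ &=\pi^{-d/2}\int q_\lambda(x,\xi+2t\eta)\,e^{-|\eta|^2}\,d\eta .\end{aligned}\tag{7}$$
The second equality is the contour shift $\eta\mapsto\eta+itx$. To justify it, note that $2t^2|x|\le 2t^2\Lambda(x,\xi+2t\eta)$. By (6), the factor involving $q$ is therefore holomorphic and of polynomial growth in $\eta$ throughout the shift.

Write (7) as $p_\lambda=K_tq_\lambda$. Here $K_t$ is the Gaussian average of the translations $\tau_{2t\eta}$, with $\tau_\zeta \sigma(x,\xi)=\sigma(x,\xi+\zeta)$. For $\sigma\in S(\Lambda^m)$, Peetre's inequality gives
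$$\|\tau_\zeta \sigma\|_N\le C_N\langle\zeta\rangle^{m+N}\|\sigma\|_N ,$$
and $\zeta\mapsto\tau_\zeta \sigma$ is continuous by the mean value theorem. Hence the linear operators $K_t$, $|t|\le1$, are equicontinuous on $S(\Lambda^m)$. By dominated convergence, $K_t\sigma$ is continuous in $t$.

Lemma 1 now shows that $p_\lambda\in S(\Lambda^m)$ is continuous in $\lambda$, and analytic in $(A,b)$ for fixed $t$. By (4), $P_\lambda=p_\lambda(x,D)$ is admissible. The identity $PU_\lambda=U_\lambda P_\lambda$ extends from $\mathcal S$ to $X$, since both sides are continuous from $X$ to $\mathcal S'$. ∎

**Lemma 3.** *The maps $F_\lambda[v]=T_\lambda F[U_\lambda v]$ form an admissible family from $X$ to $Y$. Moreover, $DF[u]:X\to Y$ is compact.*

*Proof.* It suffices to treat one term of $F$. We omit conjugation signs, since conjugation is a real-linear isometry of each $H^r$ commuting with $\partial$ and $U_\lambda$. Recall that $H^{s-M}$ is an algebra, because $s-M>d/2$.

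With $\gamma(x)=e^{-|x|^2}$, we have
$$(\partial^\rho U_\lambda v)(Ax+b)=(A^{-\top}\partial)^\rho\big(\gamma(tx)v(x)\big).$$
By Leibniz' rule, $F_\lambda[v]$ is a finite linear combination, with coefficients polynomial in $t$ and $A^{-1}$, of expressions
$$a(Ax+b)\,N_t(v),\qquad N_t(v)=g(tx)\prod_{k=1}^l\partial^{\sigma_k}v,\qquad|\sigma_k|\le M .$$
Here $g=\gamma^{-1}\prod_{k=1}^l\partial^{\nu_k}\gamma$ is a polynomial times $\gamma^{l-1}$. Since $l\ge2$, it belongs to $\mathcal S$.

Each $N_t:X\to H^{s-M}$ is a continuous polynomial, with derivative
$$DN_t(v)w=\sum_{j=1}^l\Big(g(tx)\prod_{k\ne j}\partial^{\sigma_k}v\Big)\partial^{\sigma_j}w .$$
The products over $k\ne j$ are nonempty, so they lie in $H^{s-M}$. By (5), both $N_t(v)$ and $DN_t(v)$ are jointly norm-continuous in $(t,v)$.

Since $\langle x\rangle^{m-M}\le\Lambda^m\langle\xi\rangle^{-M}$, Lemma 1 and (4) show that multiplication by $a(Ax+b)$ is analytic in $(A,b)$ with values in $\mathcal L(H^{s-M},Y)$. This proves admissibility.

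Finally, $DF[u]$ is a sum of operators $w\mapsto a\chi\,\partial^\rho w$ with $\chi\in H^{s-M}$ and $|\rho|\le M$. Such an operator has norm at most $C\|\chi\|_{H^{s-M}}$ in $\mathcal L(X,Y)$. To prove compactness we may therefore assume $\chi\in C_c^\infty$. The operator is then compact from $X$ to $H^{s-m}\subset Y$ by Rellich's theorem, because $M<m$. ∎

## 4. Proof of the theorem

**Step 1: make the linearization invertible.** The operator $L=P-DF[u]:X\to Y$ is a compact perturbation of $P$, so it is Fredholm.

The space $\mathcal G$ contains the Hermite functions. It is therefore dense in $\mathcal S$, and hence in $Y$. So we can choose:

* a finite-dimensional subspace $V\subset\mathcal G$ with $Y=LX\oplus V$;
* functions $\psi_1,\dots,\psi_n\in\mathcal G$ such that $Jw=\big(\operatorname{Re}\int w\psi_j\,dx\big)_{j=1}^n$ maps $\ker L$ isomorphically onto $\mathbb R^n$.

Define $\Psi_\lambda:X\times V\to Y\times\mathbb R^n$ by
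$$\Psi_\lambda(v,\phi)=\Big(P_\lambda v-F_\lambda[v]-T_\lambda(f+\phi),\ \ J(U_\lambda v-u)\Big).$$
This family is admissible by Lemmas 1–3. For the second component, apply Lemma 1 to
$$\int (U_\lambda v)\,\psi_j\,dx=\det A\int v(x)\,e^{-t^2|x|^2}\psi_j(Ax+b)\,dx .$$

We have $\Psi_{\lambda_0}(u,0)=0$, and the derivative there is
$$(w,\phi)\mapsto(Lw-\phi,\ Jw).$$
It is bijective by the choice of $V$ and $J$. The implicit function theorem gives zeros $(v_\lambda,\phi_\lambda)$ of $\Psi_\lambda$ that depend continuously on $\lambda$ and equal $(u,0)$ at $\lambda_0$. It also shows that $(u,0)$ is an isolated zero of $\Psi_{\lambda_0}$.

**Step 2: identify the solution.** Apply $U_\lambda$ to the first component of $\Psi_\lambda(v_\lambda,\phi_\lambda)=0$. By Lemma 2 and the definition of $F_\lambda$,
$$\Psi_{\lambda_0}(U_\lambda v_\lambda,\phi_\lambda)=0 .$$
By (5), $(U_\lambda v_\lambda,\phi_\lambda)\to(u,0)$ as $\lambda\to\lambda_0$. Since that zero is isolated, $U_\lambda v_\lambda=u$ for all $\lambda$ near $\lambda_0$. In other words,
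$$v_\lambda(x)=e^{t^2|x|^2}u(Ax+b).$$

Fix a small $t\ne0$. By continuity, $D\Psi_\lambda(v_\lambda,\phi_\lambda)$ is still invertible at $\lambda=(t,I,0)$. The analytic case of the implicit function theorem at that point, together with local uniqueness, shows that
$$(A,b)\longmapsto e^{t^2|x|^2}u(Ax+b)\in H^s\quad\text{is analytic near }(I,0).\tag{8}$$

**Step 3: read off the estimates.** Put $x_0=1$. For $j=0,\dots,d$, restrict (8) to the affine maps $x\mapsto x+x_jz$, with $z\in\mathbb R^d$ small. Since $H^s$ embeds in the bounded continuous functions,
$$e^{t^2|x|^2}u(x+x_jz)=\sum_\alpha c_{j,\alpha}(x)\,z^\alpha,\qquad\sup_x|c_{j,\alpha}(x)|\le C^{|\alpha|+1}.$$
The case $j=0$ shows that $u$ is smooth. Differentiating at $z=0$ then gives, for every $j$,
$$e^{t^2|x|^2}\,|x_j|^{|\alpha|}\,|\partial^\alpha u(x)|\le C^{|\alpha|+1}\alpha! .$$
Since $\max_{0\le j\le d}|x_j|\ge\langle x\rangle/\sqrt{d+1}$, this is (3). Thus $u\in\mathcal G$.

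By (6), $u$ extends holomorphically, with $|u(x+y)|\le Ce^{-c|x|^2}$ for real $x$ and complex $y$ such that $|y|<\delta\langle x\rangle$. Cauchy's inequalities give the same bound for each $\partial^\alpha u$, with a constant $C_\alpha$, when $|y|<\frac\delta2\langle x\rangle$. This region contains the sector with $\varepsilon=\delta/3$. ∎

**Remark.** Theorem 4.1 of [7] is stated for the space $\mathcal H_{sect}$ defined by
$$|x^\beta\partial^\alpha\phi|\le C^{|\alpha|+|\beta|+1}\,|\alpha|!^{1/2}\max\{|\alpha|,|\beta|\}!^{1/2}.$$
This space equals $\mathcal G$. Indeed, both definitions are equivalent to
$$\langle x\rangle^{|\alpha|+k}|\partial^\alpha\phi|\le C^{|\alpha|+k+1}\alpha!\,k!^{1/2}\qquad\text{for all }\alpha\text{ and all integers }k\ge0 .$$
For $\mathcal H_{sect}$, use that $(|\alpha|+k)!$ and $\alpha!\,k!$ agree up to a factor at most $(d+1)^{|\alpha|+k}$. For $\mathcal G$, use $\frac12e^{r^2/2}\le\sup_k r^{2k}/k!\le e^{r^2}$.

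## References

1. J. Aguilar, J.-M. Combes, *A class of analytic perturbations for one-body Schrödinger Hamiltonians*, Comm. Math. Phys. 22 (1971), 269–279.
2. S. Angenent, *Nonlinear analytic semiflows*, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91–107.
3. L. Bugiera, E. Lenzmann, J. Sok, *On symmetry and uniqueness of ground states for linear and nonlinear elliptic PDEs*, arXiv:1908.06774.
4. M. Cappiello, T. Gramchev, L. Rodino, *Super-exponential decay and holomorphic extensions for semilinear equations with polynomial coefficients*, J. Funct. Anal. 237 (2006), 634–654.
5. M. Cappiello, T. Gramchev, L. Rodino, *Entire extensions and exponential decay for semilinear elliptic equations*, J. Anal. Math. 111 (2010), 339–367.
6. M. Cappiello, F. Nicola, *Holomorphic extension of solutions of semilinear elliptic equations*, Nonlinear Anal. 74 (2011); arXiv:1004.3885.
7. M. Cappiello, F. Nicola, *Regularity and decay of solutions of nonlinear harmonic oscillators*, Adv. Math. 229 (2012); arXiv:1104.2139. Numbering follows the arXiv version.
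8. J.-M. Combes, L. Thomas, *Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators*, Comm. Math. Phys. 34 (1973), 251–270.
9. K. Deimling, *Nonlinear Functional Analysis*, Springer, 1985.
10. K. Masuda, *On the regularity of solutions of the nonstationary Navier–Stokes equations*, in Approximation Methods for Navier–Stokes Problems, Lecture Notes in Math. 771, Springer, 1980.
11. F. Nicola, L. Rodino, *Global Pseudo-Differential Calculus on Euclidean Spaces*, Birkhäuser, 2010.
12. J. Sjöstrand, M. Zworski, *Elementary linear algebra for advanced spectral problems*, Ann. Inst. Fourier 57 (2007), 2095–2141.
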